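\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[The inhomogeneous six-vertex model]
{The six-vertex model with domain wall boundary conditions and arbitrary
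spectral parameters. Ferroelectric phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Liechty proved that the partition function of the homogeneous
ferroelectric six-vertex model with domain wall boundary conditions has the form
$Z_n=CG^nF^{n^2}[1+O(e^{-n^{1-\ep}})]$. We find the asymptotics of $Z_n$ for
arbitrary spectral parameters, in a compact range, for which the model with
$\Delta>1$ has a positive Gibbs measure. Each row may then lie in either component
of the ferroelectric phase. There are two regimes, with constant factors $C$ and
$C^2$, where $C=\prod_{l\ge1}(1-e^{-4\ga l})$. The transition between them is
described by the Fredholm determinant of the Mehler kernel. When all rows lie in
one component, we replace the error term by a convergent series of positive terms
and find the asymptotics of every term. This gives the optimal error and a
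necessary and sufficient condition for the asymptotic formula to hold. The proofs
use a Cauchy determinant and a discrete determinantal ensemble.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main results}

\subsection{Definition of the model}
Orient the edges of the $n\times n$ square lattice so that every vertex has two
incoming and two outgoing arrows. Under domain wall boundary conditions (DWBC) the
external arrows are incoming at the top and bottom, and outgoing at the two sides.
As in \cite{BL1}, the six vertex states form three pairs, with weights $a,b,c$.
The $c$-vertices are the nonzero entries of an alternating sign matrix, and this
matrix determines the configuration.

Let $\ga>0$, and attach real spectral parameters $\la_i$ to the rows and $\mu_j$ to
the columns. The vertex $(i,j)$ has the weights
\begin{equation}\label{weights}
a_{ij}=\sinh(t_{ij}-\ga),\quad b_{ij}=\sinh(t_{ij}+\ga),\quad c=\sinh 2\ga,
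\qquad t_{ij}=\la_i-\mu_j .
\end{equation}
We assume that $|t_{ij}|>\ga$. Then $a_{ij}b_{ij}>0$, and
$\Delta=(a^2+b^2-c^2)/(2ab)=\cosh2\ga>1$ at every vertex. The ferroelectric phase
has two components: $|b|>|a|+c$ for $t>\ga$, and $|a|>|b|+c$ for $t<-\ga$.

The weights define a Gibbs measure when all configurations have weights of one
sign. \emph{This happens if and only if the sign $\epsilon_{ij}$ of $t_{ij}$
depends only on $i$ or only on $j$.} The condition is sufficient because each row
and each column contains an odd number of $c$-vertices. Conversely, comparing two
permutation matrices that differ by a transposition gives
$\epsilon_{ij}\epsilon_{i'j'}=\epsilon_{ij'}\epsilon_{i'j}$, so
$\epsilon_{ij}=\epsilon_i\epsilon'_j$. If neither factor were constant, we would
find $t_{ij},t_{i'j'}>0>t_{ij'},t_{i'j}$, contrary to
$t_{ij}+t_{i'j'}=t_{ij'}+t_{i'j}$.

We assume this condition throughout. The partition function $Z_n$ is the sum over
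all configurations of the products of the weights $|a_{ij}|,|b_{ij}|,c$.

\subsection{Exact solution for finite $n$}
The Izergin--Korepin formula \cite{Kor,Ize,ICK} states that
\begin{equation}\label{IK}
Z_n=\left|\frac{\prod_{i,j}a_{ij}b_{ij}}
{\prod_{i<j}\sinh(\la_i-\la_j)\sinh(\mu_i-\mu_j)}\,
\det\left[\frac{c}{a_{ij}b_{ij}}\right]_{i,j=1}^n\right|,
\end{equation}
with a limit understood when parameters coincide. It is symmetric in the $\la_i$
and in the $\mu_j$. It is also invariant under a common translation and under
$(\la,\mu)\mapsto(-\mu,-\la)$. We may therefore suppose that, for some
$0\le k\le n$,
\[
t_{ij}>\ga\quad(i\le k),\qquad t_{ij}<-\ga\quad(i>k),
\]
that $\mu_1\ge\dots\ge\mu_n$, and that $\mu_{\max(k,1)}=0$. Put
\[
\rho=e^{-4\ga},\qquad q_{ij}=e^{2\ga-2|t_{ij}|},\qquad y_j=e^{2\mu_j},\qquad
x_i=\begin{cases}e^{2\la_i-2\ga},&i\le k,\\ e^{2\la_i+2\ga},&i>k.\end{cases}
\]
Then $q_{ij}=y_j/x_i$ for $i\le k$, $q_{ij}=x_i/y_j$ for $i>k$, and
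\begin{equation}\label{order}
1\le y_j<x_j\quad(j\le k),\qquad x_j<y_j\le1\quad(j>k).
\end{equation}

\subsection{Earlier results}
Consider the homogeneous model, $t_{ij}=t>\ga$. Its free energy was computed by
Korepin and Zinn-Justin \cite{KZ,ZJ}. Bleher and Liechty \cite[Theorem 1.2]{BL1}
proved that for every $\ep>0$,
\begin{equation}\label{BL}
Z_n=CG^nF^{n^2}\bigl[1+O(e^{-n^{1-\ep}})\bigr],\qquad G=e^{\ga-t},\quad F=\sinh(t+\ga),
\end{equation}
uniformly on compact subsets of $\{0<\ga<t\}$. They later treated the critical
line $\Delta=1$ \cite{BL2} and partial DWBC \cite{BL3}. For the inhomogeneous
model, Gorin and Liechty \cite{GL} obtained asymptotics with a bounded number of
perturbed parameters. St\'ephan \cite{Ste} studied slowly varying parameters for
$|\Delta|<1$.

The constant in \eqref{BL} is given in \cite{BL1} as $1-e^{-4\ga}$. Its correct
value is
\begin{equation}\label{C}
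C=\prod_{l=1}^\infty(1-\rho^l),
\end{equation}
and $C$ denotes this product from now on. The discrepancy comes from estimate (6.7)
in the arXiv version of \cite{BL1}. That estimate drops powers of $1-e^{2t-2\ga}$,
which are unbounded in the limit $t\to\infty$ taken there. The product \eqref{C} is
familiar from the asymmetric simple exclusion process (ASEP); see
\cite[Theorem 1]{TW}.

\subsection{Main result: asymptotics of the partition function}
Let $\av{f}=\frac1{2\pi\ii}\oint_{|z|=1}f(z)\frac{dz}z$, and define
\begin{gather}
B(z)=\prod_{j=1}^n\sqrt{\frac{x_j}{y_j}}\;\frac{z-y_j}{z-x_j},\qquad
J_n=\av{B},\qquad \cG_n=\min\{B(0),B(\infty)\},\label{B}\\
\cF_n=\prod_{i,j=1}^n\sinh(|t_{ij}|+\ga)\prod_{i\le k<i'}
\frac{\sinh(\la_i-\la_{i'}-2\ga)}{\sinh(\la_i-\la_{i'})}.\label{F}
\end{gather}
In the homogeneous model $J_n=\cG_n=G^n$ and $\cF_n=F^{n^2}$. The regime is
determined by the single number
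\begin{equation}\label{s}
s=\min(s_+,s_-),\qquad s_\pm=\frac{\al_\pm}{\sg_\pm},
\end{equation}
where $\sg_\pm>0$ and
\[
\al_\pm=\sum_j\bigl(x_j^{\pm1}-y_j^{\pm1}\bigr),\qquad
\sg_\pm^2=\sum_j\bigl[(x_j^{\pm1}-1)^2-(y_j^{\pm1}-1)^2\bigr].
\]
Let $\Phi$ be the standard normal distribution function, and put
\begin{equation}\label{D}
D(s)=\det(I-\mathcal M)_{L^2(-\infty,s)},\qquad \Psi(s)=\frac{D(s)}{1-\Phi(s)},
\end{equation}
where $\mathcal M$ is the Mehler kernel,
\[
\mathcal M(x,y)=\frac1{\sqrt{2\pi(1-\rho^2)}}
\exp\left[-\frac{(1+\rho^2)(x^2+y^2)-4\rho xy}{4(1-\rho^2)}\right].
\]
Up to a change of scale, $1-D$ is the limit law that Tracy and Widom found for the
leftmost ASEP particle \cite[Theorem 2]{TW}.

Our asymptotic statements use the same compactness condition as \eqref{BL}:
\begin{equation}\label{K}
(|t_{ij}|,\ga)\in\cK\ \text{ for all }i,j,\qquad \cK\subset\{(t,\ga):0<\ga<t\}\ \text{compact}.
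\end{equation}
The spectral parameters may otherwise depend on $n$ in any way. The letters
$K,\ka$ denote positive constants that may change from line to line. These and the
implied constants depend only on $\cK$ and on quantities declared fixed.

\begin{theo}\label{main}
For all $n$, $k$ and all spectral parameters, $J_n>0$ and
$C^2\le Z_n/(J_n\cF_n)\le1$. Under condition \eqref{K},
\begin{equation}\label{uniform}
Z_n=C\,\Psi(s)\,J_n\,\cF_n\,(1+\ep_n),
\end{equation}
where $\ep_n\to0$ uniformly as $n\to\infty$. More precisely,
$\ep_n=O(e^{-\ka s^2})$ always, and $\ep_n=O(n^{-1/2})$ when $s$ is bounded. For
fixed $\de,A>0$ we have the following.
\begin{enumerate}
\item If $s\le-\de\sqrt n$, then
\[
Z_n=C\,\cG_n\cF_n\bigl[1+O(e^{-\ka n})\bigr].
\]
This case includes $k=0$ and $k=n$.
\item If $|s|\le A$, then
\[
Z_n=C\,\cG_n\cF_n\bigl[D(s)+O(n^{-1/2})\bigr].
\]
\item If $s\ge\de\sqrt n$, then $B$ has a unique minimum point $z_0$ on
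$(-\infty,0)$, and
\[
Z_n=\frac{C^2\,B(z_0)\,\cF_n}{\sqrt{2\pi z_0^2(\ln B)''(z_0)}}\bigl[1+O(n^{-1})\bigr].
\]
\end{enumerate}
\end{theo}

\subsection{The error term to all orders}
Now let $k=n$, and set $W_m(z)=B(z)/B(\rho^{-m}z)$. For a partition
$\nu=(\nu_1,\dots,\nu_r)$ with $e_m$ parts equal to $m$, define
\begin{equation}\label{I}
I_\nu=\frac1{\prod_me_m!}\oint\!\cdots\!\oint
\det\left[\frac1{\rho^{-\nu_i}w_i-w_j}\right]_{i,j=1}^r
\prod_{i=1}^rW_{\nu_i}(w_i)\frac{dw_i}{2\pi\ii},\qquad I_\emptyset=1.
\end{equation}
The contour is a circle about the origin that separates the $y_j$ from the $x_j$.
We will see that $W_m$ has a unique minimum point $z_m$ on $(-\infty,0)$. Put
$z_m'=\rho^{-m}z_m$ and
\[
\Lambda_m=W_m(z_m),\qquad d_m=z_m^2(\ln W_m)''(z_m),\qquad
\Xi_{mp}=\frac{(z'_m-z'_p)(z_p-z_m)}{(z'_m-z_p)(z'_p-z_m)}.
\]

\begin{theo}\label{series}
Let $k=n$.

{\rm(a)} For all $n$ and all spectral parameters, $I_\nu>0$ and
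\[
Z_n=C\,\cG_n\cF_n\sum_\nu I_\nu,\qquad
\sum_{|\nu|\ge N}I_\nu\le \frac1C\sum_{|\nu|=N}I_\nu\quad(N\ge1).
\]

{\rm(b)} For all $n$ and all spectral parameters, with $\Theta=\sum_j(1-q_{jj})$,
\[
\rho\,e^{-(8\ga+2)\Theta}\le\frac{Z_n}{C\,\cG_n\cF_n}-1
\le\frac{\rho}{(1-\rho)C}\,e^{-\Theta\tanh\ga}.
\]
Thus, for fixed $\ga$, $Z_n\sim C\cG_n\cF_n$ if and only if $\Theta\to\infty$.

{\rm(c)} Under condition \eqref{K}, for fixed $m<p$ we have $d_m\asymp n$,
$\Xi_{mp}\asymp1$ and $\Lambda_m\le e^{-\ka n}$. For every fixed $\nu$,
\begin{equation}\label{Iasy}
I_\nu=\prod_m\frac{\rho^{me_m(e_m+1)/2}\,\Lambda_m^{e_m}\prod_{j=1}^{e_m-1}j!}
{(2\pi)^{e_m/2}\bigl[(1-\rho^m)\sqrt{d_m}\,\bigr]^{e_m^2}}\;
\prod_{m<p}\Xi_{mp}^{e_me_p}\;\bigl[1+O(n^{-1})\bigr].
\end{equation}
Moreover, $\sum_{|\nu|\ge2}I_\nu=O(e^{-\ka n})I_{(1)}$.
\end{theo}

In the homogeneous model,
\[
\Lambda_m=\left[\frac{\cosh\frac12(t-\ga-2m\ga)}{\cosh\frac12(t-\ga+2m\ga)}\right]^{2n},
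\]
and we obtain the optimal form of \eqref{BL}.

\begin{cor}\label{hom}
In the homogeneous model, uniformly on compact subsets of $\{0<\ga<t\}$,
\[
Z_n=CG^nF^{n^2}\left[1+\frac{(a+c)\coth\frac{t+\ga}2}{2(e^{4\ga}-1)\sqrt{\pi ac\,n}}
\left(\frac{a+c}b\right)^{2n}\bigl(1+O(n^{-1})\bigr)\right].
\]
\end{cor}

For $0<k<n$ we do not claim that the error bounds in Theorem \ref{main} are
optimal. In that case, without \eqref{K}, we determine $Z_n$ only up to the factor
$C^2$.

\subsection{A phase transition inside the ferroelectric phase}\label{example}
Take $k$ rows with the homogeneous weights $(a,b,c)$ and $k'=n-k\le k$ rows with
$a$ and $b$ exchanged, in any order. Thus $\mu_j=0$ and $\la_i=\pm t$. With
$q=e^{2\ga-2t}$ and $Q=\sinh(2t-2\ga)/\sinh2t$ we have
\begin{equation}\label{sex}
s=s_-=\frac{k'-qk}{\sqrt{k'+q^2k}},\qquad \cF_n=F^{n^2}Q^{kk'},\qquad \cG_n=G^{k-k'}.
\end{equation}
If $k'/k\le q-\de$, Theorem \ref{main} gives
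\[
Z_n=C\,G^{k-k'}F^{n^2}Q^{kk'}\bigl[1+O(e^{-\ka n})\bigr].
\]
If $q+\de\le k'/k\le1$, then $z_0=(qk-k')/(k-qk')$, and Stirling's formula turns
case (3) into
\[
Z_n=C^2\,\frac{(1-q^2)kk'}{(k'-qk)(k-qk')}\binom nk
\frac{F^{n^2}Q^{kk'}}{[2\cosh(t-\ga)]^n}\bigl[1+O(n^{-1})\bigr].
\]
So the coefficient of $n^2$ in $\ln Z_n$ is analytic in $k'/n$. The coefficient of
$n$ is continuously differentiable, but its second derivative jumps at $k'/k=q$.
At this point a factor $n^{-1/2}$ appears and $C$ is replaced by $C^2$.

\medskip
The paper is organized as follows. In Section \ref{sec:ens} we write $Z_n$ as an
average over a random subset of $\Z\setminus\{0\}$. For $k=n$ this is an average
over a Schur measure, and the representation is known; see \cite{ZJ,War} and
\cite[Corollary 4.4]{Bor2}. The idea of comparing $Z_n$ with the model obtained by
dropping the factors $1-\rho^l$ is taken from \cite{BL1}. In Section \ref{sec:IP}
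we find the correlation kernel. We estimate it in Sections \ref{sec:away} and
\ref{sec:at}, and prove Theorem \ref{main} in Section \ref{sec:proof}. The limit
in Section \ref{sec:at} is the discrete Hermite kernel, which Borodin and
Olshanski \cite{BO} related to ASEP. Sections \ref{sec:series} and \ref{sec:terms}
contain the proofs of Theorem \ref{series} and Corollary \ref{hom}. Integrals of
the type \eqref{I} occur in the Fredholm expansions of \cite{TW,BCG}.

\section{Reduction to a discrete ensemble}\label{sec:ens}

\subsection{The function $B$ as a Laplace transform}
Put $\zeta=z/(1-z)$, $\xi_j=x_j^{-1}-1$ and $\eta_j=y_j^{-1}-1$. Then
\begin{equation}\label{M}
\tilde B(z):=\frac{B(z)}{B(0)}=M(\zeta):=\prod_{j=1}^n\frac{1-\eta_j\zeta}{1-\xi_j\zeta},
\qquad \frac{dz}z=\frac{d\zeta}{\zeta(1+\zeta)}.
\end{equation}
The unit circle becomes the line $\Re\zeta=-\frac12$, oriented downward. All
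vertical lines below have this orientation.

By \eqref{order}, $0\le\eta_j/\xi_j<1$. Hence the $j$th factor in \eqref{M} equals
$\E e^{\zeta Y_j}$, where $Y_j=0$ with probability $\eta_j/\xi_j$, and otherwise
$Y_j$ is $\xi_j$ times a standard exponential variable. Thus
$M(\zeta)=\E e^{\zeta S}$, where $S$ is the sum of independent $Y_j$. It has mean
$\al_-$ and variance $\sg_-^2$. Since $\xi_j>-1$, the expectation converges for
$-1\le\Re\zeta\le0$. By Fubini's theorem and the residues at $\zeta=0$ and
$\zeta=-1$,
\begin{equation}\label{J}
\frac{J_n}{B(0)}=\E\,\frac1{2\pi\ii}\int_{\Re\zeta=-1/2}\frac{e^{\zeta S}\,d\zeta}{\zeta(1+\zeta)}
=\E\min(1,e^{-S})>0.
\end{equation}

\subsection{A Cauchy determinant}
Assume for now that the $x_i$ are distinct and that the $y_j$ are distinct. Let
$\Z^*=\Z\setminus\{0\}$. For $l\in\Z^*$ put $A_{il}=x_i^{-l}$ if $i\le k$, $l>0$ or
if $i>k$, $l<0$. Put $A_{il}=0$ otherwise. Expanding in geometric series gives
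\begin{equation}\label{phi}
\frac c{a_{ij}b_{ij}}=2\sum_{l\ge1}q_{ij}^l(1-\rho^l)
=2\sum_{l\in\Z^*}A_{il}(1-\rho^{|l|})\,y_j^l .
\end{equation}
Let $f_i(z)=\sum_lA_{il}z^l$. These series converge in an annulus that contains
the unit circle and all the $y_j$. With $g_i(z)=x_i/(z-x_i)$ we have
$f_i=\pm(g_i-\av{g_i})$.

Write $B/B(\infty)=1+\sum_ic_ig_i$. Since $B(y_j)=0$, we have
$\sum_ic_ig_i(y_j)=-1$, so that
\[
g_i(y_j)-\av{g_i}=\sum_{i'}\bigl(\de_{ii'}+\av{g_i}c_{i'}\bigr)g_{i'}(y_j).
\]
The matrix in parentheses has determinant $1+\sum_ic_i\av{g_i}=J_n/B(\infty)$.
Next, put $\tilde\la_i=\frac12\ln x_i$. Then
$2g_i(y_j)=\sqrt{x_i/y_j}\big/\sinh(\mu_j-\tilde\la_i)$, and Cauchy's determinant
formula gives
\begin{equation}\label{cauchy}
\bigl|\det[2f_i(y_j)]\bigr|=J_n\,
\frac{\prod_{i<j}|\sinh(\tilde\la_i-\tilde\la_j)\sinh(\mu_i-\mu_j)|}
{\prod_{i,j}\sinh(|t_{ij}|-\ga)}.
\end{equation}

\subsection{The ensemble}
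For an $n$-element set $L\subset\Z^*$, listed in decreasing order, define
\begin{equation}\label{P}
\PP(L)=\frac{\det[A_{il}]_{i\le n,\,l\in L}\;\det[y_j^l]_{l\in L,\,j\le n}}{\det[f_i(y_j)]}.
\end{equation}
These numbers sum to $1$ by the Cauchy--Binet formula. The numerator vanishes
unless $L$ has exactly $k$ positive elements. In that case it is a product of
three generalized Vandermonde determinants in positive variables, and their signs
do not depend on $L$. Hence $\PP$ is a probability measure. Set
\[
X_\pm=\prod_{l\ge1:\ \pm l\in L}(1-\rho^l)\in[C,1].
\]
Applying the Cauchy--Binet formula to \eqref{phi}, and using \eqref{IK} and
\eqref{cauchy}, we obtain the following identity.

\begin{prop}\label{exact}
$Z_n=J_n\,\cF_n\,\E[X_+X_-]$.
\end{prop}

After cancellation of the ordinary Vandermonde determinants, the three determinants
in \eqref{P} become Schur polynomials times monomials, and the sums over $L$
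converge locally uniformly in the parameters. Therefore $\PP$, Proposition
\ref{exact} and the kernel formulae of the next section extend by continuity to
coinciding parameters. This proves the first assertion of Theorem \ref{main}.

The substitution $x_j\to x_j^{-1}$, $y_j\to y_j^{-1}$, followed by a relabeling,
preserves \eqref{order}. It replaces $B(z)$ by $B(1/z)$ and $L$ by $-L$, and it
exchanges $s_+$ and $s_-$. So it is enough to study $X_-$.

\section{Interpolation problem and the correlation kernel}\label{sec:IP}

The span $V$ of $f_1,\dots,f_n$ consists of the rational functions $f$ with
$\av f=0$ that are bounded at infinity and have no singularities other than simple
poles at the $x_i$. By \eqref{cauchy}, the following problem has a unique solution.

\medskip
\noindent{\bf Interpolation Problem.} Given $m\in\Z^*$, find $\Pi_m\in V$ such
that $\Pi_m(y_j)=y_j^m$ for all $j$.
\medskip

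The measure \eqref{P} is a biorthogonal ensemble \cite{Bor1}. Indeed, let
$T_{lj}=y_j^l$. For a finitely supported function $g$, the Cauchy--Binet formula
gives
\[
\E\prod_{l\in L}(1+g(l))=\det\bigl(I+g\,T(AT)^{-1}A\bigr).
\]
The $(m,l)$ entry of $T(AT)^{-1}A$ is $\av{z^{-l}\Pi_m}$. Hence $L$ is a
determinantal process. So is its set of \emph{holes} $\Z^*\setminus L$, with the
kernel $H(l,m)=\av{z^{-l}(z^m-\Pi_m)}$.

Let $p_m$ be the principal part of $z^m/B(z)$, without constant term, taken at
infinity if $m>0$ and at zero if $m<0$. The function
$z^m-B\,(p_m-\av{Bp_m}/J_n)$ belongs to $V$ and equals $y_j^m$ at $y_j$. It is
therefore $\Pi_m$, and
\begin{equation}\label{H}
H(l,m)=\av{z^{-l}Bp_m}-\frac{\av{z^{-l}B}\av{Bp_m}}{J_n}.
\end{equation}
Adding a constant to $p_m$ does not change \eqref{H}. Write
$1/\tilde B(z)=\sum_{j\ge0}\beta_jz^j$ near zero, and define, for $l,m\ge0$,
\[
\pi_m(z)=\sum_{j=0}^m\beta_jz^{j-m},\qquad N(l,m)=\av{z^l\tilde B\pi_m}.
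\]
Then $N(0,0)=J_n/B(0)$, and
\begin{equation}\label{HN}
H(-l,-m)=N(l,m)-\frac{N(l,0)N(0,m)}{N(0,0)},\qquad l,m\ge1.
\end{equation}

\section{Evaluation of $\E X_-$ away from the transition}\label{sec:away}

In this section and the next we assume \eqref{K}, and we write $\al,\sg,s$ for
$\al_-,\sg_-,s_-$. The numbers $x_j^{\pm1}$ and $y_j^{\pm1}$ are bounded, and
$|x_j-y_j|\ge\ka$. Hence $\sg\asymp\sqrt n$ and $|s|\le K\sqrt n$.

Choose $\tau_0>0$, depending only on $\cK$, so that $1-\xi_j\tau\ge\ka$ for
$-1\le\tau\le\tau_0$. For such $\tau$, the function $M(\tau+\zeta)/M(\tau)$ has the
form \eqref{M} with the parameters
\[
\xi_{j,\tau}=\frac{\xi_j}{1-\xi_j\tau},\qquad \eta_{j,\tau}=\frac{\eta_j}{1-\eta_j\tau}.
\]
These are bounded and satisfy $\xi_{j,\tau}^2-\eta_{j,\tau}^2\ge\ka$. We conclude
that
\begin{equation}\label{convex}
(\ln M)''(\tau)=\sum_j(\xi_{j,\tau}^2-\eta_{j,\tau}^2)\asymp n.
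\end{equation}
With $\vartheta=|\theta|/\sqrt{1+\theta^2}$ we also obtain
\begin{equation}\label{decay}
\frac{|M(\tau+\ii\theta)|}{M(\tau)}
=\prod_j\left(\frac{1+\eta_{j,\tau}^2\theta^2}{1+\xi_{j,\tau}^2\theta^2}\right)^{1/2}
\le e^{-\ka n\vartheta^2}.
\end{equation}

Let $N_\tau(l,m)$ be the integral that defines $N(l,m)$, taken over the line
$\Re\zeta=\tau$. Near $z=0$ we have $\tilde B\pi_m=z^{-m}+O(z)$, so
\begin{equation}\label{shift}
N(l,m)=N_\tau(l,m)\quad(-1<\tau<0),\qquad
N(l,m)=\de_{lm}+N_\tau(l,m)\quad(0<\tau\le\tau_0).
\end{equation}

\begin{lem}\label{contour}
Suppose that $|s|\ge1$, $-\frac34\le\tau\le\tau_0$ and $|\tau|\asymp|s|/\sqrt n$.
For every fixed $\de>0$ there are a constant $\de'>0$ and a number $r\asymp|\tau|$
such that
\[
|N_\tau(l,m)|\le K r^{l-m}e^{\de s^2}M(\tau),\qquad 0\le l,m\le\de's^2 .
\]
\end{lem}

\begin{proof}
On the line $\zeta=\tau+\ii\theta$ we have $|z|\asymp|\tau|+\vartheta$. Near zero,
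$\ln\tilde B(w)=\al w+O(n|w|^2)$. Let $r$ be a small constant multiple of $|\tau|$,
such that $|z|\ge2r$ on the line and $|\ln\tilde B(w)|\le\de s^2/2$ for $|w|\le r$.
Cauchy's inequalities give $|\beta_j|\le r^{-j}e^{\de s^2/2}$. Hence
$|\pi_m(z)|\le2r^{-m}e^{\de s^2/2}$ on the line. Also, for small $\de'$,
\[
(|z|/r)^l\le K^l(1+\vartheta/|\tau|)^l\le(2K)^le^{l\vartheta^2/(2\tau^2)}
\le e^{\de s^2/2}e^{\ka n\vartheta^2/2},
\]
with $\ka$ as in \eqref{decay}. It remains to use \eqref{decay} and the bound
\[
\int\frac{e^{-\ka n\vartheta^2/2}\,d\theta}{|\zeta(1+\zeta)|}
\le\frac K{\sqrt n\,|\tau|}+K\le K.\qedhere
\]
\end{proof}

\begin{prop}\label{tails}
If $s\le0$, then $\E X_-=1+O(e^{-\ka s^2})$ and $N(0,0)=1+O(e^{-\ka s^2})$.
If $s\ge0$, then $\E X_-=C+O(e^{-\ka s^2})$.
\end{prop}

\begin{proof}
The claims are trivial for bounded $s$, so we take $|s|$, and hence $n$, large. We
will use the inequalities
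\begin{equation}\label{union}
0\le1-\E X_-\le\sum_{l\ge1}\rho^l\,\PP(-l\in L),\qquad
0\le\E X_--C\le\sum_{l\ge1}\rho^l\,\PP(-l\notin L).
\end{equation}
The terms with $l>\de's^2$ contribute $O(e^{-\ka s^2})$ to either sum.

Let $s<0$. Take $\tau=\ep|s|/\sqrt n$ with a small constant $\ep$. Then
$\ln M(\tau)\le\al\tau+Kn\tau^2\le-\ka s^2$. By \eqref{shift} and Lemma
\ref{contour} with small $\de$, we have $N(0,0)=1+O(e^{-\ka s^2})$. By \eqref{HN},
for $1\le l\le\de's^2$,
\[
\PP(-l\in L)=-N_\tau(l,l)+\frac{N_\tau(l,0)N_\tau(0,l)}{N(0,0)}=O(e^{-\ka s^2}).
\]
The first claim now follows from \eqref{union}.

Let $s>0$. Let $\tau_*$ minimize $M$ on $[-1,0]$, and put $M_*=M(\tau_*)$. From
\eqref{convex} and $(\ln M)'(0)=\al$ we obtain $|\tau_*|\asymp s/\sqrt n$ and
$M_*\le e^{-\ka s^2}$. We need the lower bound
\begin{equation}\label{lower}
N(0,0)\ge\ka M_*e^{-Ks}.
\end{equation}
Let $\E_*$ be the expectation under the law tilted by $e^{\tau_*S}/M_*$. By
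\eqref{J},
\[
N(0,0)=M_*\,\E_*\bigl[e^{-\tau_*S}\min(1,e^{-S})\bigr].
\]
Under the tilted law the $Y_j$ are independent, with bounded third moments and
total variance of order $n$. So the Berry--Esseen theorem applies. If
$\tau_*>-1$, then $\E_*S=0$. The event $-\sqrt n\le S\le0$ then has probability at
least $\ka$, and on it the integrand is at least $e^{-|\tau_*|\sqrt n}$. If
$\tau_*=-1$, then $\E_*S\ge0$. The event $S\ge0$ then has probability at least
$\ka$, and on it the integrand equals $1$. This proves \eqref{lower}.

Now take $\tau=\frac34\tau_*$. Since $\ln M$ is convex, $M(\tau)\le M_*^{3/4}$. By
\eqref{HN}, \eqref{lower} and Lemma \ref{contour}, for $1\le l\le\de's^2$,
\[
\PP(-l\notin L)\le Ke^{\de s^2}M_*^{3/4}+Ke^{2\de s^2+Ks}M_*^{1/2}.
\]
For small $\de$ this is $O(e^{-\ka s^2})$, and \eqref{union} completes the proof.
\end{proof}

\section{Evaluation of $\E X_-$ at the transition}\label{sec:at}

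\begin{prop}\label{cross}
If $|s|\le A$, with $A$ fixed, then
\[
N(0,0)=1-\Phi(s)+O(n^{-1/2}),\qquad N(0,0)\,\E X_-=D(s)+O(n^{-1/2}).
\]
\end{prop}

\begin{proof}
Let $\mathrm{He}_l$ be the monic Hermite polynomials for the weight $\Phi'$, and put
$\psi_l=\mathrm{He}_l\sqrt{\Phi'/l!}$. These functions are orthonormal, and
Mehler's formula reads $\mathcal M(x,y)=\sum_{l\ge0}\rho^l\psi_l(x)\psi_l(y)$. Put
$\ell=\lceil\ln^2n\rceil$. We first show that for $0\le l,m\le\ell$,
\begin{equation}\label{hermite}
(-\sg)^{l-m}\sqrt{\frac{m!}{l!}}\;N(l,m)=\int_s^\infty\psi_l\psi_m\,dx
+O\bigl(n^{-1/2}e^{K\sqrt{l+m}}\bigr).
\end{equation}

For a sufficiently small contour about $w=0$,
\[
\pi_m(z)=\frac1{2\pi\ii}\oint\frac{z\,dw}{\tilde B(w)w^{m+1}(z-w)}.
\]
Substitute this into $N_\tau(l,m)$ with $\tau=-1/\sg$, and set $z=u/(\sg+u)$,
$w=v/(\sg+v)$. Then $u$ runs over the line $\Re u=-1$. Enlarge the $v$-contour to
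the circle $|v|=r_m:=\sqrt{m+4}$. For $u$ inside this circle we cross a pole at
$v=u$. The result is
\begin{equation}\label{double}
\begin{aligned}
\sg^{l-m}N(l,m)={}&\frac1{(2\pi\ii)^2}\int\!\oint
\frac{M(u/\sg)}{M(v/\sg)}\,\frac{(1+v/\sg)^m}{(1+u/\sg)^{l+1}}\,
\frac{u^l\,dv\,du}{v^{m+1}(u-v)}\\
&+\frac1{2\pi\ii}\int_{\rm arc}\frac{u^{l-m-1}\,du}{(1+u/\sg)^{l-m+1}}.
\end{aligned}
\end{equation}
In the last term we have deformed the chord of the circle to the arc on its left.
Let $N^\infty(l,m)$ be the right side of \eqref{double} with $M(u/\sg)$ replaced by
$e^{su+u^2/2}$, with the same replacement for $M(v/\sg)$, and with $1+u/\sg$ and
$1+v/\sg$ replaced by $1$.

By \eqref{decay}, the region $|u|>n^{1/7}$ contributes
$O(e^{-\ka n^{2/7}+K\ln^3n})$ to \eqref{double}. The same bound holds for
$N^\infty$. For $|u|\le n^{1/7}$ we use
$\ln M(u/\sg)=su+u^2/2+O(n^{-1/2}|u|^3)$. It shows that the ratio of the two
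integrands in the double integrals is
\[
1+O\bigl(n^{-1/2}(|u|^3+(l+1)|u|+r_m^3)\bigr).
\]
On the contours we have
\[
|u^pe^{su+u^2/2}|\le K\sqrt{p!},\qquad
|v^{-m}e^{-sv-v^2/2}|\le\frac{e^{Kr_m}}{\sqrt{m!}},\qquad
\int\!\oint\frac{|dv|\,|du|}{|u|^2|u-v|}\le Kr_m .
\]
The first two bounds follow from $x^pe^{-x}\le p!$ and Stirling's formula. The third
holds because the contours cross at an angle of at least $\pi/3$. On the arc, the
ratio of the integrands is $1+O(n^{-1/2}(l+m+1)r_m)$, and
$r_m^{l-m}\le Kr_m\sqrt{l!/m!}$. Taking $p=l+5$ above, we obtain
\[
\sg^{l-m}N(l,m)-N^\infty(l,m)=O\bigl(n^{-1/2}e^{K\sqrt{l+m}}\sqrt{l!/m!}\,\bigr).
\]

To evaluate $N^\infty$, shrink the $v$-circle to $|v|=\frac12$. This removes the arc
term and shows that $N^\infty\to0$ as $s\to+\infty$. Differentiation in $s$ cancels
the factor $u-v$, so
\[
\frac{\partial N^\infty}{\partial s}
=\int e^{su+u^2/2}u^l\frac{du}{2\pi\ii}\oint\frac{e^{-sv-v^2/2}}{v^{m+1}}\frac{dv}{2\pi\ii}
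=-\frac{(-1)^{l+m}}{m!}\,\mathrm{He}_l(s)\mathrm{He}_m(s)\Phi'(s).
\]
This proves \eqref{hermite}. The case $l=m=0$ is the first claim.

Omitting the factors with $l>\ell$ changes $X_-$ by $O(\rho^\ell)$. Since $L$ is
determinantal,
\[
\E X_-=\det\bigl[\de_{lm}-\rho^l(\de_{lm}-H(-l,-m))\bigr]_{l,m=1}^\ell+O(\rho^\ell).
\]
By \eqref{HN}, this matrix is the Schur complement of the $(0,0)$ entry in the
matrix below. Therefore
\[
N(0,0)\,\E X_-=\det\bigl[\de_{lm}-\rho^l(\de_{lm}-N(l,m))\bigr]_{l,m=0}^\ell+O(\rho^\ell).
\]
Conjugate by a diagonal matrix and apply \eqref{hermite}. The matrix becomes
\[
\de_{lm}-\rho^{(l+m)/2}\int_{-\infty}^s\psi_l\psi_m\,dx,
\]
up to an error whose entries have absolute sum $O(n^{-1/2})$. Extending the indices
to all $l,m\ge0$ costs $O(\rho^{\ell/2})$ in the same norm. This norm dominates the
trace norm, and determinants are Lipschitz on bounded sets of trace class
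operators. By Mehler's formula the infinite determinant equals $D(s)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Proposition \ref{cross},
\begin{equation}\label{EX}
\E X_-=\Psi(s_-)+O(n^{-1/2})\quad\text{for bounded }s_-.
\end{equation}
In the example of Section \ref{example}, with $t=\ga+1$, formula \eqref{sex} shows
that $s_-$ can be made to converge to any real number. Passing to the limit in
\eqref{EX} and in Proposition \ref{tails}, we find that $C\le\Psi\le1$ and
\[
\Psi(s)=1+O(e^{-\ka s^2})\quad(s\le0),\qquad \Psi(s)=C+O(e^{-\ka s^2})\quad(s\ge0).
\]
Hence $\E X_-=\Psi(s_-)+O(e^{-\ka s_-^2})$ for all parameters satisfying \eqref{K}.

By symmetry we may assume that $s=s_-\le s_+$. From \eqref{order},
\[
\al_++\al_-=\sum_j\bigl[(x_j+x_j^{-1})-(y_j+y_j^{-1})\bigr]\ge\ka n ,
\]
so $s_+\ge\ka\sqrt n$. Proposition \ref{tails}, applied to $X_+$, gives
$\E(X_+-C)=O(e^{-\ka n})$. Since $X_+\ge C$ and $X_-\le1$, Proposition \ref{exact}
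now yields
\begin{equation}\label{last}
Z_n=J_n\cF_n\bigl[C\,\E X_-+O(e^{-\ka n})\bigr].
\end{equation}
This proves \eqref{uniform} with both bounds on $\ep_n$. Together the two bounds
imply that $\ep_n\to0$ uniformly.

By \eqref{convex}, $\ln[B(\infty)/B(0)]=\ln M(-1)\ge-\al_-+\ka n$. So in cases (1)
and (2) we have $\cG_n=B(0)$ for large $n$. These two cases follow from
\eqref{last}, from $J_n=B(0)N(0,0)$, and from Propositions \ref{tails} and
\ref{cross}. If $k=n$ then $\al_-\le-\ka n$, and if $k=0$ then $\al_+\le-\ka n$.
Both belong to case (1).

In case (3), $\E X_-=C+O(e^{-\ka n})$. Also $(\ln M)'(0)=\al_-\ge\ka n$ and
$(\ln M)'(-1)=-\al_+\le-\ka n$. By \eqref{convex}, the unique minimum point
$\tau_*$ of $M$ on $[-1,0]$ stays away from both endpoints. It corresponds to
$z_0=\tau_*/(1+\tau_*)$. By \eqref{decay}, Laplace's method on the line
$\Re\zeta=\tau_*$ gives
\[
J_n=\frac{B(0)M(\tau_*)}{|\tau_*|(1+\tau_*)\sqrt{2\pi(\ln M)''(\tau_*)}}\bigl[1+O(n^{-1})\bigr].
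\]
Since $z\,\partial_z=\zeta(1+\zeta)\,\partial_\zeta$, this proves case (3). \qed

\section{The convergent series}\label{sec:series}

From now on $k=n$. Then $L\subset\{1,2,\dots\}$ and $J_n=B(0)=\cG_n$. The
quantities in Theorem \ref{series} do not change when all $x_j,y_j$ are multiplied
by the same positive number. So in place of \eqref{order} we may assume that
$y_j<1<x_j$ for all $j$.

\subsection{Proof of Theorem \ref{series}(a)}
Let $h_1<h_2<\cdots$ be the positive holes, and let $m_\nu$ be the monomial
symmetric function of $\rho^{h_1},\rho^{h_2},\dots$. Then
\[
X_+=C\prod_i(1-\rho^{h_i})^{-1}=C\sum_\nu m_\nu .
\]
The complete symmetric functions $\Sigma_N=\sum_{|\nu|=N}m_\nu$ satisfy
$\Sigma_{N+d}\le\Sigma_N\Sigma_d$ and $\sum_d\Sigma_d\le1/C$. In view of Proposition
\ref{exact}, it remains to show that $\E m_\nu=I_\nu$.

Put $\rho_i=\rho^{\nu_i}$. Since the holes are determinantal,
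\begin{equation}\label{Em}
\E m_\nu=\frac1{\prod_me_m!}\sum_{l_1,\dots,l_r\ge1}\det[H(l_i,l_j)]\prod_i\rho_i^{l_i}.
\end{equation}
Now $B$ is analytic in the unit disk and $p_m(0)=0$, so \eqref{H} reduces to
$H(l,m)=\av{z^{-l}Bp_m}$. Therefore
\[
\det[H(l_i,l_j)]=\oint\!\cdots\!\oint\det[p_{l_i}(w_j)]\prod_i
w_i^{-l_i}B(w_i)\frac{dw_i}{2\pi\ii w_i}.
\]
Write $1/B(z)=\sum_{j\ge0}\beta_j'z^{-j}$ for $|z|\ge1$. Then
$p_l(w)=\sum_{j<l}\beta'_jw^{l-j}$, and for $|w_i|=|w_j|=1$,
\[
\sum_{l\ge1}\rho_i^lw_i^{-l}p_l(w_j)=\frac1{B(w_i/\rho_i)}\,\frac{w_j}{w_i/\rho_i-w_j}.
\]
The convergence is absolute and uniform. Summing \eqref{Em} row by row gives
\eqref{I}. \qed

\subsection{Proof of Theorem \ref{series}(b)}
By part (a), the relative error lies between $I_{(1)}$ and $I_{(1)}/C$. We have
\begin{equation}\label{W}
W_m(z)=\prod_j\frac{(z-y_j)(z-\rho^mx_j)}{(z-\rho^my_j)(z-x_j)},\qquad
I_{(1)}=\frac\rho{1-\rho}\av{W_1}.
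\end{equation}
Move the contour to $|z|=\sqrt\rho$. There
\[
|W_1(z)|\le\prod_j\frac{\sqrt\rho+y_j}{1+\sqrt\rho\,y_j}\cdot
\frac{\sqrt\rho+x_j^{-1}}{1+\sqrt\rho\,x_j^{-1}}.
\]
For $0<y<1$ we have $(\sqrt\rho+y)/(1+\sqrt\rho\,y)\le1-(1-y)\tanh\ga$. Also
$(1-y_j)+(1-x_j^{-1})\ge1-q_{jj}$. This proves the upper bound.

For the lower bound write $L=\{\chi_i+n+1-i\}$, where $\chi$ is a partition. By
\eqref{P}, its probability is proportional to $s_\chi(y)s_\chi(x^{-1})$. This is
the law of the Robinson--Schensted--Knuth shape of a matrix of independent
geometric variables with parameters $q_{ij}$; see \cite[Chapter 7]{Sta}.

Let $d$ be the number of $j$ with $q_{jj}<\frac12$, so that $d\le2\Theta$. By
symmetry we may list these indices last. The shape of the upper left
$(n-d)\times(n-d)$ corner of the matrix is contained in $\chi$. Removing a full
column from a diagram shows that this smaller shape has $n-d$ rows with probability
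$\prod_{j\le n-d}q_{jj}\ge e^{-2\Theta}$. On this event at most $d$ elements of $L$
lie in $\{1,\dots,d+1\}$, so $h_1\le d+1$. Hence
$I_{(1)}\ge\E\rho^{h_1}\ge\rho^{2\Theta+1}e^{-2\Theta}$. \qed

\section{Asymptotics of the terms of the series}\label{sec:terms}

We now prove Theorem \ref{series}(c). Under \eqref{K} we may assume that
$K^{-1}\le y_j\le e^{-\de}$ and $e^\de\le x_j\le K$, where $0<\de\le\ga$ depends
only on $\cK$.

\subsection{The saddle points}
Let $g(\om)=\ln B(-e^\om)$. Then $0<g'(\om)\le Kne^{-|\om|}$, and $g'\ge\ka n$ on
bounded sets. The function
\[
e^{-\om}(1+e^\om)^2g''(\om)=\sum_j\left[y_j\Bigl(\frac{1+e^\om}{y_j+e^\om}\Bigr)^2
-x_j\Bigl(\frac{1+e^\om}{x_j+e^\om}\Bigr)^2\right]
\]
is decreasing, and its derivative is of order $-n$ on bounded sets. So $g'$
increases up to a bounded point $\om_0$ and decreases after it. On bounded sets,
$g''(\om)/(\om_0-\om)\asymp n$.

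We have $\ln W_m(-e^\om)=g(\om)-g(\om+4\ga m)$. This function has a unique critical
point $\om_m$, which is its minimum. With $\om'_m=\om_m+4\ga m$ it is determined by
$g'(\om_m)=g'(\om'_m)$. Thus $z_m=-e^{\om_m}$, $z_m'=-e^{\om'_m}$, and for $m<p$,
\begin{equation}\label{nest}
\om_p<\om_m<\om_0<\om'_m<\om'_p .
\end{equation}
The estimate for $g''$ shows that the two inner gaps in \eqref{nest} are
comparable, and then that the two outer gaps are comparable. Their sums are
$4\ga m$ and $4\ga(p-m)$, so all four gaps are at least $\ka$. Consequently
\[
d_m=g''(\om_m)-g''(\om'_m)\asymp n,\qquad \Xi_{mp}\asymp1 .
\]
The lower bound for $g'$ gives $\Lambda_m\le e^{-\ka n}$ and
\begin{equation}\label{L2}
\Lambda_2\le W_2(z_1)=\Lambda_1W_1(z_1')\le e^{-\ka n}\Lambda_1 .
\end{equation}

\subsection{The contours}
By \eqref{W}, for $z$ off the positive axis,
\[
\ln|W_m(z)|=\Re\int_0^\infty\frac{\varkappa(u)\,du}{z-u},
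\]
where
\[
\varkappa(u)=\#\{j:\rho^mx_j<u<x_j\}-\#\{j:\rho^my_j<u<y_j\}.
\]
The function $\varkappa$ is nonpositive for $u\le\rho^me^\de$, nonnegative for
$u\ge e^{-\de}$, and nondecreasing in between. So there is a point
$v_m\in[\rho^me^\de,e^{-\de}]$ such that $(u-v_m)\varkappa(u)\ge0$ for all $u$.

Let $\Gamma_m$ be the circle with diameter $[z_m,v_m]$. For $z\in\Gamma_m$ we have
$|z-z_m|^2=(v_m-z_m)\Re(z-z_m)$, which gives
\[
\Re\frac1{z-u}-\frac1{z_m-u}=-\frac{|z-z_m|^2}{v_m-z_m}\cdot\frac{u-v_m}{(u-z_m)|z-u|^2}.
\]
On the support of $\varkappa$ we have $(u-z_m)|z-u|^2\le Ku$. Furthermore,
\[
\int(u-v_m)\varkappa(u)\frac{du}u=(1-\rho^m)\sum_j(x_j-y_j)\ge\ka n .
\]
It follows that
\begin{equation}\label{steep}
|W_m(z)|\le\Lambda_me^{-\ka n|z-z_m|^2},\qquad z\in\Gamma_m .
\end{equation}

We move the variable $w_i$ in \eqref{I} from the unit circle to $\Gamma_{\nu_i}$.
For circles with real diameters $[u_i^-,u_i^+]$, the integrand has no singularities
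as long as, for all $i,j$,
\[
u_i^-<\rho_iu_j^-<0,\qquad \rho_iu_j^+<u_i^+,\qquad \rho_i\max y<u_i^+<\min x .
\]
These inequalities hold for the unit circles. They hold for the circles
$\Gamma_{\nu_i}$, with uniform margins, by \eqref{nest} and the choice of $v_m$.
Since they are linear, they hold along the linear interpolation between the two
systems of circles. So the deformation does not change the integral.

\subsection{Evaluation of the integrals}
By Cauchy's formula, the determinant in \eqref{I} equals
\[
\prod_i\frac{\rho_i}{(1-\rho_i)w_i}\;
\prod_{i<j}\frac{(w_i/\rho_i-w_j/\rho_j)(w_j-w_i)}{(w_i/\rho_i-w_j)(w_j/\rho_j-w_i)}.
\]
By \eqref{steep}, Laplace's method applies uniformly. Near the saddle points write
$w_i=z_{\nu_i}e^{\ii\theta_i}$. To leading order, a pair of unequal parts $m<p$
contributes $\Xi_{mp}$. A pair of parts equal to $m$ contributes
$\rho^m(1-\rho^m)^{-2}(\theta_i-\theta_j)^2$. The integral then factors into
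Gaussian integrals, one for each $m$, with $e=e_m$:
\[
\int_{\mathbb R^e}\prod_{i<j}(\theta_i-\theta_j)^2\,e^{-d_m\sum\theta_i^2/2}\,d\theta
=(2\pi)^{e/2}d_m^{-e^2/2}\prod_{j=1}^ej! .
\]
The corrections of relative order $n^{-1/2}$ are odd in $\theta$ and integrate to
zero. This proves \eqref{Iasy}. Finally, part (a), \eqref{Iasy} and \eqref{L2} give
\[
\sum_{|\nu|\ge2}I_\nu\le\frac{I_{(2)}+I_{(1,1)}}C=O(e^{-\ka n})I_{(1)} .
\]
Theorem \ref{series} is proved. \qed

\subsection{Proof of Corollary \ref{hom}}
Take $y_j=e^{\ga-t}$ and $x_j=e^{t-\ga}$. Then
\[
g(\om)=n\ln\frac{\cosh\frac12(\om+t-\ga)}{\cosh\frac12(\om-t+\ga)}
\]
is odd, so $\om_m=-2\ga m$. This gives the value of $\Lambda_m$ stated in the
introduction. Since $a+c=2\sinh\frac{t+\ga}2\cosh\frac{t-3\ga}2$, we find
\[
\Lambda_1=\Bigl(\frac{a+c}b\Bigr)^{2n},\qquad
d_1=2g''(-2\ga)=\frac{2n\,ac}{(a+c)^2}\tanh^2\frac{t+\ga}2 .
\]
By Theorem \ref{series}, the relative error in \eqref{BL} equals
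$\frac\rho{1-\rho}\Lambda_1(2\pi d_1)^{-1/2}[1+O(n^{-1})]$, which is the asserted
expression. \qed

\end{document}
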